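\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\relint}{\operatorname{Relint}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\title{A Short Proof of the Painting Polytope Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kerr and Palcic that painted tropical
$A$-complexes are classified by the secondary fan of a configuration
$\bar{A}_\alpha$, obtained by adding two points to $A$. The three colors are
read as the three non-empty sets of new points, so that a cell together with
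its color is itself a cell of a subdivision of $\bar{A}_\alpha$. As an
application, we recover their realization of multiplihedra as secondary
polytopes.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{kp}, Kerr and Palcic colored the cells of a tropical complex red,
purple or blue by comparing its tropical polynomial with an affine function of
slope $\alpha$. Their main result \cite[Theorem~3.6]{kp} identifies the fan
$\cF_{A,\alpha}$ of such paintings, up to a factor of $\R$, with the secondary
fan of a configuration $\bar{A}_\alpha = A \cup \{\rho, \beta\}$. They deduced
that the multiplihedra, realized as polytopes in \cite{forcey, mauwood}, are
secondary polytopes. Related fans have since appeared in work on
$2$-associahedra \cite{bbp}, but we know of no proof of their theorem other
than the original one. This paper proves it, as Theorem~\ref{thm:main}, from
one observation. If red, blue and purple are taken to \emph{be} the sets
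$\{\rho\}$, $\{\beta\}$ and $\{\rho,\beta\}$, then the union of a cell
$B \subset A$ with its color is the largest cell of the subdivision of
$\bar{A}_\alpha$ which meets $A$ in $B$.

We keep from \cite{kp} the choice of heights on $\bar{A}_\alpha$ and the
expression of the resulting tropical polynomial as a minimum of three terms.
The proof there goes on to classify the vertices of the new tropical complex,
using an existence and uniqueness argument over each old vertex, a codimension
count, and an analysis of purple edges. The observation above treats cells of
all dimensions alike and replaces this classification. Nor do we need the
preparatory results \cite[Propositions~3.3--3.5]{kp} on rays, on $0$-cells and
on the fan property, the last of which becomes part of the conclusion. The
passage from $\alpha$ to the pair $\rho, \beta$ is known as a Lawrence
extension \cite{rgz}, and recording a sign by a subset of such a pair is
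familiar from the study of Lawrence polytopes \cite{sanstu}.

\section{Background and notation}

We recall standard material from \cite[Chapter~7]{gkz} and
\cite[Chapters~2 and~5]{dlrs}. Let $A$ be a non-empty finite subset of a finite
dimensional real vector space $V$, with convex hull $Q$. We do not assume that
$A$ spans $V$. For $\eta \in \R^A$ and $u \in V^*$, put
\begin{align*}
 f_\eta(u) & = \min \{ u(a) + \eta(a) : a \in A \}, \\
 M_\eta(u) & = \{ a \in A : u(a) + \eta(a) = f_\eta(u) \}.
\end{align*}

\subsection{Secondary fans}
The sets $M_\eta(u)$ are the markings of the upper faces of the lifted
configuration $\{(a, -\eta(a))\}$. Identifying a marked polytope with its
marking, the \textbf{coherent subdivision} induced by $\eta$ is therefore
\[
 \cS_\eta = \{ M_\eta(u) : u \in V^* \}.
\]
Its members are called \textbf{cells}. As in any subdivision, the cells which
are maximal under inclusion have the dimension of $Q$, and the other cells are
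their faces. In particular, the maximal cells determine the subdivision. We say
that $\cS$ \textbf{refines} $\cS'$ if each cell of $\cS$ is a subset of a cell
of $\cS'$.

\begin{proposition}\cite{gkz, dlrs} \label{prop:gkz}
As $\cS$ runs over the coherent subdivisions, the sets
$\{\eta : \cS_\eta = \cS\}$ are the relative interiors of the cones of a
complete fan $\cF_{Sec A}$ in $\R^A$, the \textbf{secondary fan}. It is the
normal fan of the \textbf{secondary polytope} $\Sigma(A)$, and inclusion of
non-empty faces of $\Sigma(A)$ corresponds to refinement.
\end{proposition}

\subsection{Tropical complexes}
The \textbf{tropical $A$-complex} $\cP_\eta$ is the decomposition of $V^*$ into
the polyhedra
\[
 P_B = \{ u \in V^* : B \subset M_\eta(u) \}, \qquad B \in \cS_\eta,
\]
with $P_B$ marked by $B$. The polyhedron $P_B$ is defined by equations together
with one weak inequality for each $a \notin B$. Since $B$ is a cell, these
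inequalities are all strict at some point of $P_B$, and so
\begin{equation} \label{eq:relint}
 \relint P_B = \{ u \in V^* : M_\eta(u) = B \}.
\end{equation}
Two complexes $\cP_\eta$ and $\cP_{\eta'}$ are \textbf{isotopic} if
$\cS_\eta = \cS_{\eta'}$. The isotopy matches the polyhedra with equal
markings.

\section{Paintings as subdivisions}

Fix any $\alpha \in V$. Identify $A$ with $A \times \{0\} \subset V \times \R$
and set
\[
 \rho = (\alpha, 1), \qquad \beta = (\alpha, 2), \qquad
 \bar{A}_\alpha = A \cup \{\rho, \beta\}.
\]
The following definition is that of \cite{kp}, apart from the symbols used for
the colors.

\begin{definition}
For $(\eta, c) \in \R^A \times \R$, let $g(u) = f_\eta(u) - u(\alpha) - c$. The
\textbf{painted tropical $A$-complex} of $(\eta,c)$ is $\cP_\eta$ with each
$P_B$ given the color
\[
 \kappa_{\eta,c}(B) =
 \begin{cases}
  \{\rho\} \ \ (\textbf{red}) & \text{if } g > 0 \text{ on } \relint P_B, \\
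  \{\rho, \beta\} \ \ (\textbf{purple}) & \text{if } g \text{ has a zero in } \relint P_B, \\
  \{\beta\} \ \ (\textbf{blue}) & \text{if } g < 0 \text{ on } \relint P_B.
 \end{cases}
\]
\end{definition}

Two pairs give painted complexes related by a color preserving isotopy exactly
when they have the same \textbf{painting} $(\cS_\eta, \kappa_{\eta,c})$. Let
$C^\circ_{\eta,c}$ be the set of pairs with the same painting as $(\eta,c)$,
and let $\cF_{A,\alpha}$ be the collection of closures of these sets.

\begin{theorem} \label{thm:main}
The linear isomorphism $\R^A \times \R \times \R \to \R^{\bar{A}_\alpha}$
sending $(\eta, c, t)$ to the function $\xi$ with
\[
 \xi|_A = \eta, \qquad \xi(\rho) = c + t, \qquad \xi(\beta) = c + 2t
\]
carries $\cF_{A,\alpha} \times \R$ onto $\cF_{Sec \bar{A}_\alpha}$. In
particular, $\cF_{A,\alpha}$ is a complete fan.
\end{theorem}

\begin{proof}
We show that the painting $(\cS_\eta, \kappa)$ of $(\eta,c)$ and the
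subdivision $\cS_\xi$ determine each other. For $s \in \R$, let $\chi(s)$ be
$\{\rho\}$, $\{\rho,\beta\}$ or $\{\beta\}$ according as $s$ is positive, zero
or negative. By \eqref{eq:relint}, the definition of the colors says that
\begin{equation} \label{eq:color}
 \kappa(B) \text{ is the largest of the sets } \chi(g(u))
 \text{ with } M_\eta(u) = B.
\end{equation}

Write an arbitrary linear functional on $V \times \R$ as $\bar{u} = (u, d - t)$
and consider the function $\bar{u} + \xi - u(\alpha) - c$ on $\bar{A}_\alpha$.
Its minimum over $A$ is $g(u)$, attained on $M_\eta(u)$. Its values at $\rho$
and $\beta$ are $d$ and $2d$, so its minimum over these two points is
$s = \min\{d, 2d\}$, attained on $\chi(s)$. Hence
\begin{equation} \label{eq:cells}
 M_\xi(\bar{u}) =
 \begin{cases}
  M_\eta(u) & \text{if } s > g(u), \\
  M_\eta(u) \cup \chi(g(u)) & \text{if } s = g(u), \\
  \chi(s) & \text{if } s < g(u).
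 \end{cases}
\end{equation}
As $d$ runs over $\R$, so does $s$. Thus \eqref{eq:color} and \eqref{eq:cells}
give
\begin{equation} \label{eq:key} \tag{$*$}
 \parbox{0.82\textwidth}{\itshape
 The non-empty intersections of $A$ with cells of $\cS_\xi$ are the cells $B$
 of $\cS_\eta$, and $B \cup \kappa(B)$ is the largest cell of $\cS_\xi$ which
 meets $A$ in $B$.}
\end{equation}
So $\cS_\xi$ determines the painting.

Conversely, if $A \neq \{\alpha\}$, then $\bar{A}_\alpha$ does not lie on the
line through $\rho$ and $\beta$, so every maximal cell of $\cS_\xi$ meets $A$.
By \eqref{eq:key}, the maximal cells are then the maximal sets among the
$B \cup \kappa(B)$, and the painting determines $\cS_\xi$. If $A = \{\alpha\}$,
then $g$ is a constant, and the list of cells \eqref{eq:cells} depends only on
its sign, which the painting records.

Our map therefore takes the sets $C^\circ_{\eta,c} \times \R$ onto the relative
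interiors of the cones of $\cF_{Sec \bar{A}_\alpha}$. Taking closures gives the
theorem.
\end{proof}

The polytope $\Sigma(\bar{A}_\alpha)$ is the \textbf{painting polytope} of
\cite{kp}. The proof also describes the order on its faces.

\begin{corollary}
The non-empty faces of $\Sigma(\bar{A}_\alpha)$ are in bijection with the
paintings. The face of $(\cS,\kappa)$ lies in that of $(\cS',\kappa')$ if and
only if every $B \in \cS$ is contained in some $B' \in \cS'$ with
$\kappa(B) \subset \kappa'(B')$.
\end{corollary}

\begin{proof}
For $A \neq \{\alpha\}$, the cells $B \cup \kappa(B)$ include all maximal
cells, so refinement can be tested on them and Proposition~\ref{prop:gkz}
applies. For $A = \{\alpha\}$, the polytope is a segment. Purple gives the
trivial subdivision, and red and blue give the two endpoints.
\end{proof}

\begin{example}
Let $A = \{0,1\} \subset \R$ and $\alpha = 2$, so that $0, 1, \rho, \beta$ are
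the consecutive vertices of a quadrilateral. For $\eta = 0$ we have
$g(u) = \min\{-2u, -u\} - c$, and the sets $B \cup \kappa(B)$ are as follows.
\[
 \begin{array}{c|ccc}
  & B = \{1\} & B = \{0,1\} & B = \{0\} \\ \hline
  c < 0 & \{1,\rho\} & \{0,1,\rho\} & \{0,\rho,\beta\} \\
  c = 0 & \{1,\rho\} & \{0,1,\rho,\beta\} & \{0,\beta\} \\
  c > 0 & \{1,\rho,\beta\} & \{0,1,\beta\} & \{0,\beta\}
 \end{array}
\]
The maximal sets in the outer rows form the two triangulations of the
quadrilateral, and the middle row gives its trivial subdivision.
\end{example}

\section{Multiplihedra as painting polytopes}

The proof of the main theorem is complete. We close by deriving the application
\cite[Theorem~4.3]{kp}, again without the auxiliary results of that paper. Our
trees are planar and rooted, the root and leaves are half edges, and edges are
directed away from the root.

\begin{definition}\cite{boavog, forcey}
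A \textbf{painted tree} is a tree in which some edges are painted, including
the root but no leaf, so that each node is of one of two kinds:
\begin{enumerate}
 \item it has at least two outgoing edges, and its edges are all painted or all
 unpainted,
 \item it is a \textbf{transition}: its incoming edge is painted and its one or
 more outgoing edges are unpainted.
\end{enumerate}
We write $T \preceq T'$ if the painted tree $T'$ is obtained from $T$ by
contracting internal edges.
\end{definition}

The painted trees with $m$ leaves form the poset of non-empty faces of the
multiplihedron $\mathcal{J}(m)$ \cite{forcey}. Let $m \geq 2$, let
$a_0, \ldots, a_m, \alpha$ be the consecutive vertices of a convex polygon in
$\R^2$, and take $A = \{a_0, \ldots, a_m\}$. Subdivisions of $Q$ by diagonals
are dual to trees with $m$ leaves and no bivalent nodes, the root being dual to
the side $a_0a_m$. The vertices and edges of $\cP_\eta$ form the tree dual to
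$\cS_\eta$. Below we bend a function along diagonals, as in
\cite[Lemma~4.1]{kp}, and the cones $H_T$ are a form of the metric trees of
\cite{boavog, mauwood}.

\begin{theorem}
For this $A$ and $\alpha$, the polytope $\Sigma(\bar{A}_\alpha)$ has the face
lattice of $\mathcal{J}(m)$.
\end{theorem}

\begin{proof}
For a side or diagonal $e = a_ia_j$ of $Q$ with $i < j$, let $\lambda_e$ be the
affine function which vanishes on $e$ and equals $-1$ at $\alpha$. By convexity,
$\lambda_e(a_k)$ is positive for $i < k < j$ and negative for $k < i$ or
$k > j$.

We first attach a painted tree to $(\eta,c)$. An edge of $\cP_\eta$ dual to $e$
is directed by the linear part $w$ of $-\lambda_e$, because adding $w$ to $u$
lowers, relative to $a_i$ and $a_j$, the terms of $f_\eta$ on the leaf side of
$e$ and raises those on the root side. The slope of $g$ along this edge is
$w(a_i) - w(\alpha) = -1$. So $g$ decreases strictly from $+\infty$ to
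$-\infty$ on each path from the root to a leaf. Making each zero of $g$ on the
tree a node, and painting where $g > 0$, we get a painted tree $T(\eta,c)$. It
records exactly $\cS_\eta$ and the colors $\kappa(B)$ with $|B| \geq 2$. These
data determine $\cS_\xi$, and hence the whole painting, since a maximal cell
$B \cup \kappa(B)$ has at least four points. Thus the sets $C^\circ_{\eta,c}$
are the fibers of $(\eta,c) \mapsto T(\eta,c)$.

Now fix a painted tree $T$, and let $\cS$ be the subdivision dual to $T$ with
its bivalent nodes erased. Let $H_T$ be the polyhedral cone of real functions
$h$ on the nodes of $T$ which weakly decrease along edges and vanish at
transitions. The subset $H_T^\circ$ of strictly decreasing functions is
non-empty, hence dense: take for $h(v)$ the number of painted edges beyond $v$
minus the number of unpainted edges between the root and $v$. For $h \in H_T$,
contracting the internal edges on which $h$ is constant gives a painted tree
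$T/h$, whose transitions are the nodes where $h = 0$.

Given $h \in H_T$ and an affine function $\ell$ on $\R^2$, put
\begin{equation} \label{eq:param}
 \eta = \ell + \sum_e \bigl( h(p_e) - h(q_e) \bigr) \max\{0, \lambda_e\},
 \qquad c = \ell(\alpha) - h(o).
\end{equation}
Here $e$ runs over the diagonals of $\cS$, the nodes $p_e$ and $q_e$ are dual
to the polygons adjacent to $e$ on its root and leaf sides, and $o$ is dual to
the polygon containing $a_0a_m$. The formula for $\eta$ is a convex function on
$Q$ which bends along the diagonals with $h(p_e) > h(q_e)$, so these are the
diagonals of $\cS_\eta$. On the polygon dual to a node $v$ it agrees with an
affine function $\ell_v$, to which only the diagonals between $o$ and $v$
contribute. At $\alpha$ the sum telescopes to $\ell_v(\alpha) = c + h(v)$. If
$u$ is the vertex of $\cP_\eta$ whose cell contains this polygon, then
$\ell_v = f_\eta(u) - u$, and so
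\[
 g(u) = \ell_v(\alpha) - c = h(v).
\]
Hence $T(\eta,c) = T/h$, as the signs at the nodes which are not bivalent
determine the paint.

Every pair with $T(\eta,c) = T$ has the form \eqref{eq:param}, with
$h = g \in H^\circ_T$. Indeed, the extension of $\eta$ which is affine on the
polygons of $\cS$ can be written as $\ell + \sum_e x_e \max\{0,\lambda_e\}$, and
the same evaluation at $\alpha$ gives $x_e = g(p_e) - g(q_e)$ and
$c = \ell(\alpha) - g(o)$.

So the fiber over $T$ is non-empty, and since \eqref{eq:param} is linear in
$(\ell,h)$, its closure $C_T$ consists of all pairs \eqref{eq:param} with
$h \in H_T$. By Theorem~\ref{thm:main} the cones $C_T$ form a fan, with the
fibers as relative interiors. Thus $C_{T'}$ is a face of $C_T$ if and only if
$C_T$ meets the fiber over $T'$, that is, $T' = T/h$ for some $h \in H_T$. This
is equivalent to $T \preceq T'$, because a contraction sends transitions to
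transitions, so that any element of $H^\circ_{T'}$ pulls back to a suitable
$h$. Passing from the normal fan to the faces of $\Sigma(\bar{A}_\alpha)$
reverses inclusions and gives the result.
\end{proof}

\end{document}
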